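\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage{hyperref}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\DIV}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\lra}{\longrightarrow}

\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}

\begin{document}

\title{A short proof that a light small rigid body follows an incompressible viscous fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bravin and Ne\v{c}asov\'a that a rigid body of vanishing size and mass, immersed in a viscous incompressible fluid, moves in the limit like a fluid particle. We compare the solution with an explicit Piola transform of the background flow and control the error by one pointwise bound. Dimensions two and three are treated together. The argument allows thinner bodies and gives strong convergence with a rate. We state the hypothesis on the initial velocity of the body in the form that the original proof also needs, and we show by an example that the printed form is insufficient.
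\end{abstract}

\section{Introduction}

We consider a rigid body moving freely in a viscous incompressible fluid of density one in $\bbR^d$, $d=2,3$. At time $t$ the body occupies $\calS(t)$ and the fluid occupies $\calF(t)=\bbR^d\setminus\overline{\calS(t)}$. The velocity $u_\calF$ and the pressure $p_\calF$ of the fluid solve
\begin{equation}\label{fluid}
\begin{aligned}
\partial_t u_\calF+u_\calF\cdot\nabla u_\calF-\nu\Delta u_\calF+\nabla p_\calF=0,\quad \DIV u_\calF&=0 &&\text{in }\calF(t),\\
u_\calF&=u_\calS &&\text{on }\partial\calS(t),
\end{aligned}
\end{equation}
where $\nu>0$ and $u_\calF$ vanishes at infinity. The body starts from a smooth bounded domain $\calS^{in}$. It has constant density $\rho_\calS>0$, mass $m=\rho_\calS|\calS^{in}|$, centre of mass $h(t)$ and angular velocity $\omega(t)$. It is transported by the rigid field
\[
u_\calS=\ell(t)+\omega(t)\times(x-h(t)),\qquad \ell=h',
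\]
and it obeys Newton's laws
\begin{equation}\label{body}
m\ell'=-\oint_{\partial\calS(t)}\Sigma n\,ds,\qquad
(\calJ\omega)'=-\oint_{\partial\calS(t)}(x-h)\times\Sigma n\,ds .
\end{equation}
Here $\Sigma=2\nu D(u_\calF)-p_\calF\bbI$, $D$ is the symmetric gradient, $n$ points out of the fluid, and the inertia tensor is defined by $\calJ a\cdot a=\int_{\calS(t)}\rho_\calS|a\times(x-h)|^2$. If $d=2$, then $\omega$ and $\calJ$ are scalars, $\omega\times x$ means $\omega x^\perp$, and $x\times\Sigma n$ means $x^\perp\cdot\Sigma n$. We prescribe
\begin{equation}\label{data}
u_\calF(0)=u_\calF^{in},\qquad \ell(0)=\ell^{in},\qquad \omega(0)=\omega^{in},
\end{equation}
where $u^{in}_\calF$ is solenoidal and matches the rigid velocity on $\partial\calS^{in}$.

The theory of weak solutions of \eqref{fluid}-\eqref{body}-\eqref{data} goes back to \cite{Jud} and \cite{Serre}, see also \cite{Fei}. Suppose now that $\calS^{in}_\eps\subset B_\eps(0)$ and $\eps\to0$. Under various assumptions the fluid does not feel the body in the limit, see \cite{LT}, \cite{HI2}, \cite{HI3}, \cite{FRZ2} and \cite{HS}. The motion of the body depends on its mass. Bravin and Ne\v{c}asov\'a proved in \cite{BN1} that a heavy body keeps its initial velocity, and in \cite{BN} that a light one follows the fluid. The recent work \cite{BFRZ} combines relative energy with a decomposition into clusters to obtain the second conclusion for a cloud of balls in a periodic slab.

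In this paper we give a simpler proof of the result of \cite{BN}. We assume only that
\begin{equation}\label{ass}
\frac{m_\eps+\eps^d}{|\calS_\eps^{in}|^{\delta}}\lra0,\qquad\text{with }\delta=\frac13\text{ if }d=3,\quad\text{for some }\delta>0\text{ if }d=2,
\end{equation}
and that the initial data converge.

The strategy is that of \cite{BN}. One estimates the energy of the difference between the solution and a field $U$ that is constant on the body and close to the background flow $u$. The velocity of the body is then recovered from the dissipation through the Sobolev inequality. In \cite{BN} the field $U$ comes from the restriction operator of \cite{FRZ}, which relies on the Bogovski\u{\i} operator. The remainder is split into about a dozen terms, whose estimates depend on the dimension, on the pressure and on a priori bounds for the solution. Two changes remove this work.

First, we define $U$ by pulling $u$ back under a map that collapses a small ball to its centre. Then $U$ is solenoidal by Piola's identity, and all its bounds follow from the chain rule. Piola transforms by diffeomorphisms are a classical tool in moving domains, see \cite{IW} and \cite{CNM}; here the map is not invertible. Other explicit solenoidal cut-offs, based on stream functions, appear in \cite{HI2}, \cite{HI3} and \cite{You}.

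Second, as in the weak-strong uniqueness argument of \cite{Serrin}, we test the equation for $u$ with the difference of the two velocities before we estimate anything. The pressure drops out. Apart from the usual Gr\"onwall term, the error is then a force and a stress supported in a ball of radius $4\eps$, and the Cauchy-Schwarz inequality suffices to control them.

\section{Weak solutions and main result}

We describe the fluid and the body by the global density and velocity
\[
\rho=\chi_{\calF(t)}+\rho_\calS\chi_{\calS(t)},\qquad v=u_\calF\chi_{\calF(t)}+u_\calS\chi_{\calS(t)},
\]
with initial values $\rho^{in}$ and $v^{in}$. Integrals and norms in space are over $\bbR^d$ unless a domain is indicated.

\begin{Definition}
Let $v^{in}\in L^2$ be solenoidal. We call $(u_\calF,\ell,\omega)$ a Hopf-Leray weak solution of \eqref{fluid}-\eqref{body}-\eqref{data} if
\begin{itemize}
\item $\ell$ and $\omega$ are bounded, $\DIV v=0$, and
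\[
v\in L^\infty(\bbR^+;L^2)\cap C_w([0,\infty);L^2)\cap L^2_{loc}([0,\infty);H^1);
\]
\item for every solenoidal $\varphi\in C_c^\infty([0,\infty)\times\bbR^d)$ with $D(\varphi)=0$ in $\calS(t)$,
\begin{equation}\label{weak}
\int_0^\infty\!\!\int\Big(2\nu D(v):D(\varphi)-\rho v\cdot(\partial_t\varphi+v\cdot\nabla\varphi)\Big)=\int\rho^{in}v^{in}\cdot\varphi(0);
\end{equation}
\item for almost every $t>0$,
\begin{equation}\label{energy}
\int\rho|v|^2(t)+4\nu\int_0^t\!\!\int|D(v)|^2\le\int\rho^{in}|v^{in}|^2 .
\end{equation}
\end{itemize}
\end{Definition}

Such solutions exist for all data as above, see \cite{Serre} and \cite{Fei}. We will use freely that $2\int D(f):D(g)=\int\nabla f:\nabla g$ for solenoidal $f,g\in H^1$.

The background flow is the same as in \cite{BN}. We fix $T<\infty$ and $k>d/2+1$, and we let $u\in L^\infty(0,T;H^k)\cap L^2(0,T;H^{k+1})$ be a solenoidal solution of
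\begin{equation}\label{NS}
\partial_tu+\mathbb P(u\cdot\nabla u)=\nu\Delta u,\qquad u(0)=u^{in}\in H^k,
\end{equation}
where $\mathbb P$ is the Leray projector. Since $H^{k-1}$ is an algebra, $\partial_tu\in L^2(0,T;H^{k-1})$, and hence $u\in C([0,T];H^k)$. In particular
\begin{equation}\label{reg}
u\text{ and }\nabla u\text{ are bounded},\qquad \partial_tu\in L^2(0,T;L^\infty).
\end{equation}

\begin{Theorem}\label{main}
Let $(u_{\calF,\eps},\ell_\eps,\omega_\eps)$ be Hopf-Leray weak solutions, with centres of mass $h_\eps$, and let $u$ be as above. Assume that
\begin{itemize}
\item $\calS^{in}_\eps\subset B_\eps(0)$;
\item $m_\eps$ and $\calS_\eps^{in}$ satisfy \eqref{ass};
\item $e_\eps/|\calS^{in}_\eps|^\delta\lra0$, where
\[
e_\eps=\|u^{in}_{\calF,\eps}-u^{in}\|^2_{L^2(\calF_\eps(0))}+m_\eps|\ell^{in}_\eps-u^{in}(h_\eps(0))|^2+\calJ_\eps(0)\omega^{in}_\eps\cdot\omega^{in}_\eps .
\]
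\end{itemize}
Let $h$ be the solution of $h(t)=\int_0^tu(s,h(s))\,ds$. Then, for small $\eps$,
\begin{equation}\label{rate}
\|h_\eps-h\|_{H^1(0,T)}^2\le C\,\frac{e_\eps+m_\eps+\eps^d}{|\calS_\eps^{in}|^\delta},
\end{equation}
where $C$ depends only on $d$, $\delta$, $\nu$, $T$ and $u$. In particular $h_\eps\to h$ in $H^1(0,T)$ and $\ell_\eps\to u(t,h(t))$ in $L^2(0,T)$.
\end{Theorem}

The next two remarks compare this statement with Theorem 2 of \cite{BN}. We refer throughout to the arXiv text of November 2022.

\begin{Remark}\rm
The conclusion of \cite{BN} is weak convergence of $h_\eps$ and strong convergence of $\ell_\eps$ along a subsequence, so it is contained in ours. The condition on the mass is the same, and our conditions on the volume and on the initial fluid velocity are weaker. For $d=3$ we need $|\calS^{in}_\eps|/\eps^9\to\infty$ instead of $|\calS^{in}_\eps|/\eps^{9/2}\to\infty$. For $d=2$ the printed condition is $|\calS^{in}_\eps|/\eps^{\tilde\delta}\to\infty$ with $0<\tilde\delta<1$, which cannot hold for subsets of $B_\eps(0)$. The proof in \cite{BN} uses $|\calS^{in}_\eps|^\delta/\eps^{\tilde\delta}\to\infty$, and this implies $\eps^2/|\calS^{in}_\eps|^\delta\to0$. Finally, \cite{BN} asks that $\|u^{in}_{\calF,\eps}-u^{in}\|_{L^2(\calF_\eps(0))}$ be $o(|\calS^{in}_\eps|^\delta)$, while we ask this only of its square.
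\end{Remark}

\begin{Remark}\label{rem:data}\rm
The hypothesis on the initial velocity of the body has to be corrected. In \cite{BN} it is printed as $m_\eps|\ell^{in}_\eps-u^{in}(h_\eps(0))|=o(|\calS^{in}_\eps|^\delta)$, with no square and no condition on $\omega_\eps^{in}$. Read literally, that statement is false, as we show in Appendix \ref{app:example}. The proof in \cite{BN} requires the initial relative energy to be $o(|\calS^{in}_\eps|^\delta)$, and the part of this energy carried by the body is exactly the sum of the last two terms of $e_\eps$. We therefore assume what that proof uses. The full relative energy of the data is also the quantity used in \cite{BFRZ}. If $|\ell^{in}_\eps|+\eps|\omega^{in}_\eps|$ is bounded, the two terms are $O(m_\eps)$ and the correction imposes nothing beyond \eqref{ass}.
\end{Remark}

\section{Proof of the main result}

In this section we construct the comparison field, state the relative energy inequality and deduce Theorem \ref{main}. The inequality is proved in Section \ref{sec:lemma}.

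We take $\eps$ small and drop the index $\eps$, except in $h_\eps$ and $e_\eps$. We write $|\calS|$ for the volume of the body, and $C$ for constants as in Theorem \ref{main}. If $d=2$ we may assume $\delta<1$: since $|\calS|\le1$, lowering $\delta$ preserves the hypotheses and strengthens \eqref{rate}. Note that $|h_\eps(0)|\le\eps$, so that $\calS(t)\subset B_{2\eps}(h_\eps(t))$.

\subsection{An explicit restriction operator}

Fix a smooth map $\Phi:\bbR^d\to\bbR^d$ with $\Phi(y)=0$ for $|y|\le3$ and $\Phi(y)=y$ for $|y|\ge4$. Let $A$ be the adjugate of its Jacobian matrix $\nabla\Phi=(\partial_j\Phi_i)_{ij}$. Then
\begin{equation}\label{piola}
\nabla\Phi\,A=(\det\nabla\Phi)\,\bbI,\qquad \sum_j\partial_jA_{ji}=0 .
\end{equation}
The second relation is Piola's identity, which holds for every smooth map \cite[Section 8.1.4]{Evans}. We set
\[
b(t)=u(t,h_\eps(t)),\qquad y=\frac{x-h_\eps(t)}{\eps},\qquad X=h_\eps(t)+\eps\Phi(y),
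\]
and define
\begin{equation}\label{U}
U(t,x)=b(t)+A(y)\big(u(t,X)-b(t)\big).
\end{equation}

\begin{Lemma}\label{lem:U}
The field $U$ is solenoidal. It equals $b(t)$ in $B_{3\eps}(h_\eps(t))$, and it equals $u$ outside $B(t):=B_{4\eps}(h_\eps(t))$. Moreover
\begin{equation}\label{Ubounds}
|U|+|\nabla U|\le C,\qquad |\partial_tU|\le C\big(\|\partial_tu(t)\|_{L^\infty}+|\ell(t)|\big).
\end{equation}
\end{Lemma}

\begin{proof}
We have $A=0$ for $|y|\le3$, while $A=\bbI$ and $X=x$ for $|y|\ge4$. This gives the values of $U$ in these two regions. Put $z=u(t,X)-b$. By the chain rule (see Appendix \ref{app:test} for the time derivative),
\begin{equation}\label{chain}
\begin{aligned}
\partial_jU&=\eps^{-1}(\partial_jA)z+A\,\nabla u(t,X)\,\partial_j\Phi,\\
\partial_tU&=b'-\eps^{-1}(\ell\cdot\nabla A)z+A\big(\partial_tu(t,X)+\nabla u(t,X)(\bbI-\nabla\Phi)\ell-b'\big),
\end{aligned}
\end{equation}
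where $b'=\partial_tu(t,h_\eps)+\nabla u(t,h_\eps)\ell$. The matrices $A$, $\nabla A$ and $\nabla\Phi$ are bounded. On the support of $\nabla A$ we have $|z|\le\eps|\Phi(y)|\,\|\nabla u\|_{L^\infty}\le C\eps$. This proves \eqref{Ubounds}. Finally \eqref{piola} gives
\[
\DIV U=\operatorname{tr}\big(A\,\nabla u(t,X)\,\nabla\Phi\big)=(\det\nabla\Phi)\,(\DIV u)(t,X)=0 .\qedhere
\]
\end{proof}

\subsection{Relative energy inequality}

We set
\[
w=v-U,\qquad E(t)=\int\rho|w|^2,\qquad N(t)=E(t)+\int|\nabla w|^2,\qquad \mu=m+\eps^d .
\]
H\"older's inequality and the embedding $H^1\subset L^{2/\delta}$ give
\[
\int_{\calS(t)}|w|^2\le C|\calS|^{1-\delta}\|w\|_{H^1}^2 .
\]
We use this bound twice. First, $\|w\|_{H^1}^2\le N+\int_{\calS(t)}|w|^2$, and the last term can be absorbed for small $\eps$. Second, in $\calS(t)$ we have $w=\ell-b+\omega\times(x-h_\eps)$. This field has mean value $\ell-b$, so $|\calS||\ell-b|^2\le\int_{\calS(t)}|w|^2$. We obtain, for almost every $t$,
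\begin{equation}\label{sob}
\|w\|_{H^1}^2\le2N,\qquad |\calS|^\delta|\ell-b|^2\le CN .
\end{equation}

\begin{Lemma}\label{lem:main}
Under the hypotheses of Theorem \ref{main}, for small $\eps$,
\[
\int_0^TN\,dt\le C(e_\eps+\mu).
\]
\end{Lemma}

\subsection{Proof of Theorem \ref{main}}

By \eqref{sob} and Lemma \ref{lem:main},
\[
\|\ell-b\|_{L^2(0,T)}^2\le C\,\frac{e_\eps+\mu}{|\calS|^\delta}.
\]
Since $u$ is Lipschitz in space, $h$ is well defined and
\[
|h_\eps'-h'|\le|\ell-b|+C|h_\eps-h|,\qquad |h_\eps(0)-h(0)|\le\eps .
\]
Gr\"onwall's lemma gives $\|h_\eps-h\|_{H^1(0,T)}\le C(\eps+\|\ell-b\|_{L^2(0,T)})$. This is \eqref{rate}, because $|\calS|^\delta\le C\eps^{d-2}$ and therefore $\eps^2\le C\mu/|\calS|^\delta$. \qed

\section{Proof of Lemma \ref{lem:main}}\label{sec:lemma}

In what follows, values at time $0$ are those of the initial data. The field $U$ is solenoidal and constant near the body, so it can be used as a test function (the routine approximation is in Appendix \ref{app:test}). For almost every $t\in(0,T)$,
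\begin{equation}\label{test}
\Big[\int\rho v\cdot U\Big]_0^t=\int_0^t\!\!\int\Big(\rho v\cdot(\partial_tU+v\cdot\nabla U)-\nu\nabla v:\nabla U\Big).
\end{equation}
Since $U=b$ near the body, we have $\int\rho|U|^2=\int|U|^2+(m-|\calS|)|b|^2$. For the same reason $\int\rho U\cdot(v\cdot\nabla U)=\frac12\int v\cdot\nabla|U|^2=0$. Hence
\begin{equation}\label{square}
\Big[\int\rho|U|^2\Big]_0^t=2\int_0^t\!\!\int\rho U\cdot(\partial_tU+v\cdot\nabla U).
\end{equation}
The field $w$ is solenoidal in the whole space, so \eqref{NS} gives
\begin{equation}\label{testNS}
\int_0^t\!\!\int\Big((\partial_tu+u\cdot\nabla u)\cdot w+\nu\nabla u:\nabla w\Big)=0 .
\end{equation}
We add \eqref{square} to \eqref{energy} and subtract twice \eqref{test}, which yields
\[
E(t)-E(0)\le-2\int_0^t\!\!\int\Big(\rho(\partial_tU+v\cdot\nabla U)\cdot w+\nu\nabla v:\nabla w\Big).
\]
Adding twice \eqref{testNS} to the right-hand side, we arrive at
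\begin{equation}\label{rel}
E(t)+2\nu\int_0^t\!\!\int|\nabla w|^2\le E(0)-2\int_0^t Rest,
\end{equation}
where
\begin{gather*}
Rest=\int\Big(\rho\,(w\cdot\nabla U)\cdot w+G\cdot w+\nu\nabla(U-u):\nabla w\Big),\\
G=\rho(\partial_tU+U\cdot\nabla U)-(\partial_tu+u\cdot\nabla u).
\end{gather*}

Outside $B(t)$ we have $\rho=1$ and $U=u$, so $G$ and $\nabla(U-u)$ vanish there. Let $f(t)=1+\|\partial_tu(t)\|_{L^\infty}$, which belongs to $L^2(0,T)$ by \eqref{reg}. Lemma \ref{lem:U} and the bound $|\ell|\le C+|\ell-b|$ give
\[
|G|+|\nabla(U-u)|\le C\,(f+|\ell-b|)\,(1+\rho)\,\chi_{B(t)} .
\]
Now $\int_{B(t)}(1+\rho)\le C\mu$, and $\int(1+\rho)|w|^2\le3N$ by \eqref{sob}. Recall also that $|\nabla(U-u)|\le C$. The Cauchy-Schwarz inequality and \eqref{sob} then give
\begin{align*}
|Rest|&\le CE+C(f+|\ell-b|)\,\mu^{1/2}N^{1/2}\\
&\le CE+C\mu f^2+\Big(\frac\nu4+C\Big(\frac{\mu}{|\calS|^\delta}\Big)^{1/2}\Big)N .
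\end{align*}
By \eqref{ass}, the coefficient of $N$ is at most $\nu/2$ for small $\eps$. We insert this in \eqref{rel} and add $2\nu\int_0^tE$ to both sides. As $N$ is integrable, we obtain
\[
E(t)+\nu\int_0^tN\le E(0)+C\mu+C\int_0^tE .
\]
The contribution of the body to $E(0)$ is the sum of the last two terms of $e_\eps$. In the fluid, $|U(0)-u^{in}|\le C\chi_{B(0)}$. Hence $E(0)\le2e_\eps+C\eps^d$, and Gr\"onwall's lemma concludes the proof. \qed

\appendix

\section{Admissibility of the test function}\label{app:test}

Here we justify the second line of \eqref{chain} and the identity \eqref{test}. The parameter $\eps$ is fixed.

Choose smooth curves $h_n\to h_\eps$ in $H^1(0,T)$. Choose also solenoidal fields $u_n\in C_c^\infty([0,T]\times\bbR^d)$ with
\[
u_n\to u\quad\text{in }C([0,T];H^k)\cap H^1(0,T;H^{k-1}).
\]
To obtain them, reflect and mollify $u$ in time, and then truncate its expansion in an orthonormal basis of the solenoidal subspace of $H^k$ that consists of $C^\infty_c$ fields. By the Sobolev embedding, $u_n$ and $\nabla u_n$ converge uniformly, and $\partial_tu_n\to\partial_tu$ in $L^2(0,T;C_0(\bbR^d))$.

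Define $U_n$ by \eqref{U} with $(u_n,h_n)$ in place of $(u,h_\eps)$. This field is smooth, compactly supported and solenoidal, and it satisfies the corresponding formulas \eqref{chain}. It is constant in $B_{3\eps}(h_n(t))$, and this ball contains $\overline{\calS(t)}$ for all $t\in[0,T]$ when $n$ is large. The formulas show that $U_n\to U$ and $\nabla U_n\to\nabla U$ uniformly. They also show that $\partial_tU_n$ converges in $L^2(0,T;L^\infty)$ to the right-hand side of the second line of \eqref{chain}, which proves that line. Since the fields $U_n-u_n$ are supported in a fixed bounded set,
\[
U_n\to U\quad\text{in }C([0,T];H^1)\cap H^1(0,T;L^2).
\]
Take $\varphi=\psi(t)U_n$ in \eqref{weak}, with $\psi\in C_c^\infty([0,T))$. We can pass to the limit because $\rho$ is bounded and $v\in L^2(0,T;H^1)\subset L^2(0,T;L^4)$. Thus \eqref{weak} holds for $\varphi=\psi U$ and every such $\psi$, which is equivalent to \eqref{test}.

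\section{A remark on the initial data}\label{app:example}

We show that the square in the second term of $e_\eps$ cannot be omitted, as claimed in Remark \ref{rem:data}. This appendix is not used in the proof of Theorem \ref{main}.

Let $d=3$ and $u=0$. Fix a unit vector $a$ and a solenoidal field $V\in C_c^\infty(B_3(0))$ with $V=a$ in $B_2(0)$. Take
\[
\calS^{in}=B_\eps(0),\qquad m=\eps^{3/2},\qquad L=\eps^{-1/3},\qquad v^{in}=LV(x/\eps).
\]
Then $\ell^{in}=La$ and $\omega^{in}=0$. Both $\|v^{in}\|_{L^2}/|\calS|^{1/3}$ and $m|\ell^{in}|/|\calS|^{1/3}$ are $O(\eps^{1/6})$. Moreover $m/|\calS|^{1/3}\to0$ and $|\calS|/\eps^{9/2}\to\infty$. So all the hypotheses printed in \cite{BN} hold.

For any weak solution, \eqref{energy} gives
\[
\|v(t)\|^2_{L^2(\calF(t))}+\int_0^t\|\nabla v\|_{L^2}^2\le CmL^2 .
\]
By smoothing $h_\eps$ as in Appendix \ref{app:test}, we see that \eqref{test} holds with $U$ replaced by $\varphi=V((x-h_\eps(t))/\eps)$. It reads
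\[
\Big[m\,\ell\cdot a+\int_{\calF}v\cdot\varphi\Big]_0^t=\int_0^t\!\!\int_{\calF}\Big(v\cdot\big((v-\ell)\cdot\nabla\varphi\big)-\nu\nabla v:\nabla\varphi\Big).
\]
The integral on the left is at most $C\eps^{3/2}m^{1/2}L$ in absolute value, and the viscous term contributes at most $C(\eps tm)^{1/2}L$. Since $\ell$ is the mean of $v$ over the body, the Sobolev inequality gives
\[
\int_{B_{3\eps}(h_\eps)}\big(|v|^2+|\ell|^2\big)\le C\eps^2\|\nabla v\|_{L^2}^2 .
\]
As $|\nabla\varphi|\le C/\eps$, the convective term contributes at most $C\eps mL^2$. Dividing by $mL$, we find for almost every $t$
\[
\Big|\frac{\ell(t)\cdot a}{L}-1\Big|\le C\Big(\eps^{3/4}+\eps^{2/3}+\big(t\eps^{-1/2}\big)^{1/2}\Big).
\]
Hence there is $c>0$ such that, for small $\eps$, $|\ell|\ge L/2$ almost everywhere in $(0,c\,\eps^{1/2})$. Therefore
\[
\|\ell\|^2_{L^2(0,T)}\ge\frac c4\,\eps^{-1/6}\lra\infty,
\]
and no subsequence of $\ell_\eps$ converges in $L^2(0,T)$.

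\begin{thebibliography}{99}

\bibitem{BFRZ} M. Bravin, E. Feireisl, A. Roy and A. Zarnescu, On the impact of clusters of rigid balls on the motion of a viscous fluid, arXiv:2607.16470.

\bibitem{BN1} M. Bravin and \v{S}. Ne\v{c}asov\'a, On the velocity of a small rigid body in a viscous incompressible fluid in dimension two and three, arXiv:2208.12351.

\bibitem{BN} M. Bravin and \v{S}. Ne\v{c}asov\'a, On the trajectory of a light small rigid body in an incompressible viscous fluid, arXiv:2211.15610; J. Nonlinear Sci. 34 (2024), article 42.

\bibitem{CNM} N. V. Chemetov, \v{S}. Ne\v{c}asov\'a and B. Muha, Weak-strong uniqueness for fluid-rigid body interaction problem with slip boundary condition, arXiv:1710.01382.

\bibitem{Evans} L. C. Evans, Partial Differential Equations, second edition, American Mathematical Society, 2010.

\bibitem{Fei} E. Feireisl, On the motion of rigid bodies in a viscous incompressible fluid, J. Evol. Equ. 3 (2003), 419--441.

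\bibitem{FRZ} E. Feireisl, A. Roy and A. Zarnescu, On the motion of a small rigid body in a viscous compressible fluid, arXiv:2208.07933.

\bibitem{FRZ2} E. Feireisl, A. Roy and A. Zarnescu, On the motion of a large number of small rigid bodies in a viscous incompressible fluid, arXiv:2209.09284.

\bibitem{HI2} J. He and D. Iftimie, A small solid body with large density in a planar fluid is negligible, arXiv:1811.06344.

\bibitem{HI3} J. He and D. Iftimie, On the small rigid body limit in 3D incompressible flows, arXiv:1812.09196.

\bibitem{HS} J. He and P. Su, The vanishing limit of a rigid body in three-dimensional viscous incompressible fluid, arXiv:2211.16257.

\bibitem{IW} A. Inoue and M. Wakimoto, On existence of solutions of the Navier-Stokes equation in a time dependent domain, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 24 (1977), 303--319.

\bibitem{Jud} N. V. Judakov, The solvability of the problem of the motion of a rigid body in a viscous incompressible fluid, Dinamika Splo\v{s}n. Sredy 18 (1974), 249--253.

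\bibitem{LT} C. Lacave and T. Takahashi, Small moving rigid body into a viscous incompressible fluid, arXiv:1506.08964.

\bibitem{Serre} D. Serre, Chute libre d'un solide dans un fluide visqueux incompressible. Existence, Japan J. Appl. Math. 4 (1987), 99--110.

\bibitem{Serrin} J. Serrin, The initial value problem for the Navier-Stokes equations, in Nonlinear Problems, University of Wisconsin Press, 1963, 69--98.

\bibitem{You} X. You, A small rigid body immersed in a three-dimensional viscous fluid and the vanishing viscosity limit, arXiv:2608.22380.

\end{thebibliography}

\end{document}
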